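# Exact Envy-Free Cake Cutting with Polylogarithmically Many Trims

Claude

*Autonomous unpublished manuscript*

## Abstract

General envy-free cake-cutting protocols must perform two tasks. They must produce exactly envy-free partial allocations, classically by trimming pieces, and they must dispose of the cake left over. The second task has been expensive. The best deterministic protocol in the literature, due to Aziz, makes $O(n)$ calls to a trimming routine. Even with quadratic-query trimming, that schedule would give only a cubic bound, while the known lower bound is $\Omega(n^2)$.

We show that the second task costs almost nothing beyond the first. Our randomised protocol needs only a *loose* trim, in which there are spare pieces and everything unassigned may be discarded. For every profile of $n$ hungry agents:

- It terminates with probability one and returns a complete, exactly envy-free allocation.
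- It makes $O(\log^4 n)$ loose trims in expectation.
- It makes $O(n^2\log^4 n)$ other Robertson–Webb queries in expectation.

Thus a trimming bound with any exponent $\alpha\ge2$ gives the same exponent for complete envy-free division. The result is a reduction. We do not determine the complexity of trimming itself.

## 1 Introduction

A division of a resource is *envy-free* if nobody prefers someone else's share to her own. In cake cutting the resource is $[0,1]$, and a protocol learns the agents' additive valuations through the evaluation and cut queries of Robertson and Webb [RW]. The basic question is how many queries are needed to divide the whole cake with no envy at all.

Brams and Taylor gave a finite protocol [BT], and Aziz and Mackenzie gave a bounded one [AM]. Progress in 2026 was rapid. Ye and Bai reached a single-exponential bound [YB], and Mackenzie and Suzuki obtained $\widetilde O(n^{30})$ expected queries [MS]. Farhadi and Hajiaghayi lowered this to $O(n^{12}\log n)$ and extended Procaccia's $\Omega(n^2)$ lower bound [Pr] to randomised protocols [FH]. Aziz then gave a deterministic $O(n^6\log n)$ protocol [Az]. He also reports a note of Mackenzie and Suzuki with $\widetilde O(n^5)$ expected queries.

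The question is now the exponent, and there are two obstacles to reaching $2$. One is the cost of a single exactly envy-free partial allocation. The other is *completion*. The protocols above make progress one agent, or one pair of agents, at a time, and each step compares all participating agents with all their bundles. This paper removes the second obstacle.

**Our Contribution.** We reduce complete division to the following problem. There are $m$ agents and $\lambda m$ pieces, where the *slack* $\lambda\ge2$ is even. A *loose trim* gives each agent an initial part of a different piece, without envy, and leaves at least half of the pieces unassigned and envied by nobody. Nothing is required of the remaining cake.

**Theorem 1 (Complete division from loose trims).** *Put $s=2^{20}\lambda n$ and $H=2\lceil15\ln s\rceil$. Suppose that a possibly randomised routine finds a loose trim with slack $\lambda$ for any $m\le nH$ agents. Then a randomised protocol, for every profile of $n$ hungry agents, terminates almost surely with a complete, exactly envy-free allocation. In expectation it makes*
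$$O(\lambda^2\log^4s)\ \text{ calls to the routine}\qquad\text{and}\qquad O(\lambda^4n^2\log^4s)\ \text{ other queries}.$$
*The shares consist of $O(\lambda^4n\log^4s)$ intervals in total.*

The valuations are fixed and arbitrary. They may be singular, and they may agree to any precision. The slack may grow with $n$.

**Corollary 2.** *Let $\alpha\ge2$. If loose trims with slack $n^{o(1)}$ for $O(n\log n)$ or fewer agents can be found with $n^{\alpha+o(1)}$ expected queries, then so can complete envy-free allocations for $n$ agents.*

A nearly quadratic trimming routine would therefore settle the randomised exponent of envy-free cake cutting. Conversely, any lower bound $n^{2+c}$ for cake cutting must already hold, up to $n^{o(1)}$, for loose trimming.

**Remark 1.1 (What is not proved).** We do not give a nearly quadratic trimming routine, and so we do not improve the best unconditional exponent. With Aziz's routine, Theorem 1 gives $\widetilde O(n^5)$ expected queries and $O(n\log^4n)$ intervals.

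**Relation to earlier protocols.** We end each stage with the domination rule of [BT, AM], which is also used in [YB, Ps, MS, Az]. Loose trimming relaxes the task of SubCore [AM] and of certified trimming [Az]. From [MS] we take random circular pieces, and the aim of making the residue comparable to an observed disagreement. From [Az] we take the bisection of a cell at a weighted median. Our linearity test is the self-correction argument of [BLR] in approximate form [EKR], combined with Hyers's doubling argument [Hy].

There are three new ingredients.

1. An exchange between two trims absorbs a leftover piece of arbitrary shape. It replaces the repair procedures of [MS, Az].
2. A single disagreement is converted into advantages in *both* directions between two groups. The smaller group can then take the residue, so there are only $\log_2n$ stages.
3. Tests at random sizes show that the exchange leaves little cake compared with those advantages.

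**Scope and related guarantees.** Shares may be disconnected, and arithmetic on real query answers is exact. Envy-free division with free disposal was studied in [SHA]. Our reduction uses the specific form of a loose trim, so it does not apply to an arbitrary free-disposal protocol.

Section 2 fixes the model and Section 3 states three local guarantees. Section 4 derives completion from them. Sections 5–8 prove them, and Section 9 adds the costs.

## 2 The query model

### 2.1 Cake, values and allocations

Each $v_i$ is a finite nonatomic measure on $[0,1]$. Agents are *hungry*: every interval of positive length has positive value. A *piece* is a finite union of intervals, and we ignore endpoints. In particular, a piece worth zero to some agent is empty.

An allocation $X$ gives the agents disjoint pieces. Its *residue* is the cake not allocated. The *advantage* of $i$ over $j$ is $v_i(X_i)-v_i(X_j)$, and $X$ is envy-free if all advantages are nonnegative. Advantages add when allocations of disjoint cake are combined.

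An allocation is *$\delta$-separated* if the agents form two nonempty groups and every agent has advantage at least $\delta$ over every member of the other group.

### 2.2 Queries, randomness and recorded values

A query asks one agent for the value of an interval, or for the point at which an interval with a given start reaches a given value. The protocol may draw independent uniform reals.

An *ordered piece* lists its intervals in some order, which defines its prefixes and suffixes. When $k$ agents are active, each new endpoint is evaluated by all of them. Cutting a prefix of prescribed value then costs $O(k)$ queries, and values of unions of known pieces are free.

**Lemma 2.1 (Random arcs; cf. [MS]).** *Given a nonempty piece $C$, an agent $j$ and $0\le t\le v_j(C)$, two cuts produce a random $D\subseteq C$ with*
$$v_j(D)=t,\qquad \mathbb E\,v_i(D)=t\,\frac{v_i(C)}{v_j(C)}\quad\text{for every }i.$$

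*Proof.* Join the ends of $C$ into a circle. Start at a uniform position in $j$'s value and take the next $t$ units. Each point is included with probability $t/v_j(C)$. ∎

### 2.3 Loose trims

**Definition 2.2.** The input consists of $m$ agents and a *pool* of $\lambda m$ disjoint nonempty ordered pieces. A *loose trim* assigns each agent a prefix of a different piece, envy-freely. In addition, at least $\lambda m/2$ pieces are *unenvied*: they are unassigned, and every agent values each of them at most as much as her own prefix.

Aziz [Az] proves that $O(m^5\log m)$ queries suffice to give $m$ agents envy-free suffixes of $m$ different ordered pieces, with some piece kept whole. This yields a loose trim with $\lambda=2$. Reverse the order of each piece, and add $m$ simulated agents who give every piece value one, spread uniformly by length. Some piece stays whole, so each simulated agent receives a whole piece. Those $m$ pieces are the unenvied ones.

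We often run a trim with $c$ copies of every agent. All copies of $i$ receive the same value $u_i$, her *level*. Giving each agent her $c$ prefixes is envy-free. We use two further facts.

- **(T1)** Every assigned prefix and every unenvied piece is worth at most $u_i$ to each $i$. Hence $u_i$ lies between the least and the greatest of $i$'s values on the pool.
- **(T2)** Suppose that $Q$ is a prefix of an assigned piece and $v_i(Q)\le u_i$ for all $i$. The assigned prefix can be extended to contain $Q$ without changing any level or creating envy.

**Notation.** The numbers $n,\lambda,s,H$ are fixed throughout, and
$$\kappa=s^{-4(\log_2n+2)}.$$
A *stage* has $k\ge2$ active agents and a nonempty cake $U$. We rescale so that $v_i(U)=1$ for each active agent.

## 3 Local guarantees

The first procedure reduces everyone's value of the residue. It removes a fraction of the cake per trim that does not decrease with $k$.

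**Lemma 3.1 (Shrink).** *For a piece $C$ and $2\le G\le2^s$, the procedure $\operatorname{Shrink}(G)$ returns an envy-free partial allocation of $C$ with residue $R$ satisfying $v_i(R)\le v_i(C)/G$ for all $i$. It has $O(\lambda^2\log G\log s)$ rounds. Each round makes $O(1)$ trims and $O(\lambda^2k^2\log s)$ other queries in expectation, and retains $O(\lambda^2k\log s)$ new endpoints.*

The second procedure starts from two alternative allocations about which two agents disagree.

**Lemma 3.2 (Separate).** *Let $F,F'$ be envy-free allocations of disjoint pieces. Let $Z$ be a further disjoint piece, with $v_i(Z)\ge1/3$ for all $i$. Put $f_i=v_i(F_i)-v_i(F'_i)$, and let $0<\gamma\le1/12$. Suppose that $f_p\ge\gamma$ and $f_q\le0$ for some agents $p,q$. Then $O(\log s)$ calls to $\operatorname{Shrink}(2)$ and $O(k^2\log s)$ expected further queries give an envy-free, $\kappa\gamma$-separated partial allocation of this cake.*

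A disagreement may be arbitrarily small, so shrinking alone cannot bring the residue below it. The third guarantee makes that jump in one step.

**Theorem 3.3 (A residue comparable to the separation).** *One attempt either rejects, allocating nothing, or returns $\gamma\ge0$ and an envy-free partial allocation of $U$ such that:*

1. *the residue is worth at most $s^{18}\gamma$ to every agent;*
2. *if $\gamma>0$, the allocation is $\kappa\gamma$-separated.*

*It returns with probability at least $1/2$. It uses $O(\log s)$ calls to $\operatorname{Shrink}(2)$, at most one call to $\operatorname{Shrink}(s^9)$, $O(1)$ further trims, and $O(\lambda k^2\log s)$ expected further queries.*

The exchange behind this theorem is simple. An agent $h$ cuts many pieces that she values equally. We make one trim, and then a second trim on the unenvied pieces of the first. Agent $h$ temporarily gives up her share of the first trim.

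Suppose that the leftover cake is worth at most $u_j$ to each agent $j$, where $u$ lists the levels of the second trim, with equality for some agent $i$. Then $i$ can take the leftover in place of her share of the second trim. The piece she releases, restored to full size, was unenvied in the first trim. So $h$ can take it in place of the share she gave up. Both trims are again envy-free, and the leftover has disappeared. The work lies in adjusting the leftover to the right value while discarding very little.

## 4 Complete envy-free allocations

A single agent receives all remaining cake, and an empty cake needs no division. Otherwise a stage has three steps.

1. Repeat the attempt of Theorem 3.3 until it returns. If $\gamma=0$, the residue is empty and the division is finished.
2. Apply $\operatorname{Shrink}(s^{18}/\kappa)$ to the residue.
3. Let the smaller of the two separated groups divide what remains, recursively. Everyone keeps what she already holds.

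**Proposition 4.1.** *This protocol terminates almost surely and returns a complete envy-free allocation. The numbers of agents in successive stages fall by at least half.*

*Proof.* After step 2 the allocation is envy-free and still $\kappa\gamma$-separated. The residue is worth at most $\kappa\gamma$ to everyone. An agent who stops therefore would not envy a continuing agent even if that agent received all of it.

The continuing agents only gain, so they do not come to envy those who stop. Among themselves they add an envy-free allocation, by induction. There are at most $k/2$ of them. ∎

## 5 Repeated shrinking

A trim might keep only a tiny prefix of each assigned piece. We prevent this by building the pieces from randomly grouped cells. Few pieces can then begin with a cell that needs trimming.

*Proof of Lemma 3.1.* We may assume that $C$ is nonempty. Let $R$ be the current residue, and let $I$ be the set of agents with $v_i(R)>v_i(C)/G$. While $I$ is nonempty, perform a round. Put
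$$\nu=\frac1{|I|}\sum_{i\in I}\frac{v_i}{v_i(R)},\qquad m=kH,\qquad K=32\lambda^2m.$$

*Cells.* To split a cell $E$, ask each $i\in I$ to mark half of her value of $E$. Cut at a weighted median of the marks, with weights $v_i(E)/v_i(R)$. Agents carrying at least half the weight have at least half their value on the left, and the same is true on the right. So each part has measure at least $\nu(E)/4$.

Starting from $R$, split until all cells have measure at most $1/K$. There are between $K$ and $4K$ cells, each of measure at least $1/(4K)$. This costs $O(kK)$ queries.

*Random grouping.* Take $K$ of these cells. Arrange them uniformly at random into $\lambda m$ ordered pieces of $32\lambda$ cells each. Given $u\in\mathbb R^k$, call a cell *heavy* if it is worth more than $u_i$ to some agent $i$. We claim that, with probability at least $1/2$, the following holds for all $u$ at once:

> If at least half of the pieces contain no heavy cell, then fewer than $m/2$ pieces begin with a heavy cell.

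Fix a set of heavy cells, of size $\varphi K$. If $\varphi\ge1/(8\lambda)$, the hypothesis holds with probability at most
$$2^{\lambda m}(1-\varphi)^{16\lambda^2m}\le e^{-\lambda m}.$$
If $\varphi<1/(8\lambda)$, the conclusion fails with probability at most
$$\binom{\lambda m}{m/2}\varphi^{m/2}\le(e/4)^{m/2}.$$
Both bounds are at most $e^{-m/6}\le s^{-5k}$. As $u$ varies, at most $(K+1)^k\le s^{3k}$ heavy sets occur. A union bound proves the claim.

*One round.* Trim the pieces with $H$ copies of every agent, and let $u$ list the levels. Unenvied pieces contain no heavy cell. On the event in the claim, more than $m/2$ assigned pieces therefore begin with a cell that is not heavy. By (T2), we can allocate all those first cells. The allocated cake then has $\nu$-measure at least
$$\frac m2\cdot\frac1{4K}=\frac1{256\lambda^2}.$$
Check this inequality. If it fails, discard the trim and regroup.

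*Number of rounds.* Let
$$\Phi=\sum_{i\in I}\Bigl(1+\ln\frac{G\,v_i(R)}{v_i(C)}\Bigr)\le|I|(1+\ln G).$$
Suppose that a round removes a fraction $\varphi_i$ of $i$'s value of $R$. Her term falls by at least $\varphi_i$, whether or not she leaves $I$. The average of the $\varphi_i$ over $I$ is at least $1/(256\lambda^2)$. So the round multiplies $\Phi$ by at most
$$1-\frac1{256\lambda^2(1+\ln G)}.$$
Since $\Phi\ge1$ while $I$ is nonempty, the stated number of rounds suffices. ∎

## 6 Advantages between two groups

We first obtain small envy-free additions that are worth something to everyone.

**Lemma 6.1 (Small additions).** *Let $v_i(Z)\ge1/4$ for all $i$, and let $0<w\le1$. One call to $\operatorname{Shrink}(2)$ and $O(k^2)$ expected queries give an envy-free allocation of part of $Z$. The cake used is worth at most $w$ to every agent, and each agent values her own share at least $w/s^3$.*

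*Proof.* Each agent draws an arc of $Z$ worth $w/(8k^2)$ to her. Let $D$ be their union. Lemma 2.1 gives $\mathbb E\sum_iv_i(D)\le w/2$. Redraw until $v_i(D)\le w$ for all $i$, and apply $\operatorname{Shrink}(2)$ to $D$.

Agent $i$ values the allocated cake at least $w/(16k^2)$. By envy-freeness, her own share is worth at least $w/(16k^3)\ge w/s^3$. ∎

*Proof of Lemma 3.2.* We add small allocations to $F$ or $F'$, updating $f$ each time, until no agent is nearly indifferent between them.

First apply Lemma 6.1 with $w=\gamma/4$ and add the result to $F'$. With $\theta_0=\gamma/(8s^3)$, we now have $f_p\ge3\gamma/4$ and $f_q\le-2\theta_0$.

Put $\theta_r=\theta_{r-1}/(8s^3)$. Call $i$ *undecided after step $r$* if $|f_i|\le\theta_r$ at that time. In step $r\ge1$, apply Lemma 6.1 with $w=\theta_{r-1}/4$. Agent $i$'s value $z_i$ of her new share satisfies
$$2\theta_r\le z_i\le\theta_{r-1}/4.$$
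Adding this allocation to $F$ or to $F'$ replaces $f$ by $f+z$ or by $f-z$.

An agent who is undecided under either choice was undecided before. No agent is undecided under both choices, because $2z_i>2\theta_r$. We can therefore choose so that the number of undecided agents at least halves.

After $r=\lfloor\log_2k\rfloor+1$ steps, every agent has $|f_i|>\theta_r\ge\kappa\gamma$. These steps change each $f_i$ by less than $\theta_0$ in total, so still $f_p>0>f_q$. All additions together use value at most $\gamma/2$ from $Z$, so Lemma 6.1 applies throughout.

Give agent $i$ her share of $F$ if $f_i>0$, and her share of $F'$ otherwise. Unchosen shares are left unallocated. There is no envy within either group. If $f_i>0>f_j$, then
$$v_i(F'_j)\le v_i(F'_i)=v_i(F_i)-f_i.$$
The reverse comparison is symmetric. ∎

## 7 Observed disagreement

This section is the first half of an attempt. It finds a number $\gamma$ and, when $\gamma>0$, a $\kappa\gamma$-separated allocation. Unless $\gamma$ is large, it also shows that the values of typical pieces are linear in their size, up to $O(\gamma)$.

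### 7.1 Slots and baselines

Set
$$M=\lambda k,\quad L=2^{12}M,\quad N=4L,\quad \varepsilon=2^{-12},\quad \sigma=s^{-4},\quad\gamma_0=s^{-12}.$$
Thus $L\le s/256$.

Fix any agent $h$. She draws an arc $Y\subseteq U$ of value $N(L+1)\sigma\le s^{-2}$. Redraw it until $v_i(Y)\le1/2$ for all $i$. By Lemma 2.1, this takes $O(1)$ draws in expectation. The piece $Z=U\setminus Y$ supplies all small additions.

Agent $h$ divides $Y$ into $N$ *big slots* of value $L\sigma$ and $N$ *small slots* of value $\sigma$. We use three families of pieces:

- $B$: prefixes of big slots;
- $S$: prefixes of small slots;
- $S'$: suffixes of small slots.

For a family $\mathcal F$ and a *size* $x\in[0,1]$, let $P^{\mathcal F}_t(x)$ be its piece in slot $t$ containing a fraction $x$ of $h$'s value of that slot.

Agent $j$'s *baseline* $b^{\mathcal F}_j(x)$ is the $4M$-th smallest of her $N$ values $v_j(P^{\mathcal F}_t(x))$. A piece is *low for $j$* if she values it strictly below this baseline. So fewer than $4M$ pieces of a given family and size are low for her.

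The *excess* $e^{\mathcal F}(x)$ is the $4M$-th largest, over $t$, of
$$\max_j\bigl(v_j(P^{\mathcal F}_t(x))-b^{\mathcal F}_j(x)\bigr).$$
For one size, all these numbers cost $O(Nk)$ queries. Write $\rho_j=b^S_j(1)=b^{S'}_j(1)$, and note that $\rho_h=\sigma$.

### 7.2 Tests

Treat baselines as vectors in $\mathbb R^k$, with the maximum norm. For $x,y\in(0,1)$ with $x+y\ne1$, let $\Gamma(x,y)$ be the largest of the following quantities, over all three families:

- the excesses $e^{\mathcal F}(x)$ and $e^{\mathcal F}(1)$;
- the norm of $b^{\mathcal F}(x)+b^{\mathcal F}(y)-b^{\mathcal F}(x+y)$, if $x+y<1$;
- the norm of $b^{\mathcal F}(x)+b^{\mathcal F}(y)-b^{\mathcal F}(x+y-1)-b^{\mathcal F}(1)$, if $x+y>1$;
- the norm of $b^B(x)+b^S(1)-b^B(x+1/L)$, if $x\le1-1/L$.

**Lemma 7.1 (A failed test gives a disagreement).** *At most four trims, on at most $4M$ slots in total, give disjoint envy-free allocations $F,F'$ with $f_h=0$ and $f_j\ge\Gamma(x,y)$ for some $j$.*

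*Proof.* Use one copy of each agent, so that each pool has $M$ pieces.

Suppose first that $\Gamma$ is an excess. Obtain $F$ by trimming $M$ of the $4M$ pieces with the largest excess. Some piece is unenvied, so some agent $j$ has level at least her baseline plus $\Gamma$. Obtain $F'$ by trimming $M$ other pieces of the same family and size, each worth at most that baseline to $j$. By (T1), $f_j\ge\Gamma$ and $f_h=0$.

Otherwise, for some $j$, the number $\Gamma$ is a sum of at most two of her baselines minus a sum of at most two others. For each subtracted term, trim $M$ pieces worth at most that baseline to her, and combine these trims into $F'$. For each added term, trim $M$ pieces that are not low for her, and combine these into $F$. There are enough slots to make all pools disjoint.

By (T1), $f_j\ge\Gamma$. Each tested expression vanishes in coordinate $h$, so $f_h=0$. ∎

The attempt chooses $\gamma$ as follows.

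1. *Suppose that $\rho_j<s^{-8}$ for some $j$.* Set $\gamma=\gamma_0$. Let $F$ be a trim of $M$ small slots worth at most $\rho_j$ to $j$. Obtain $F'$ from Lemma 6.1 with $w=\sigma/2$. Then $f_h\ge\sigma/2\ge\gamma$ and $f_j\le\rho_j-s^{-7}/2\le0$. Apply Lemma 3.2.
2. *Otherwise,* evaluate $\Gamma$ at $7/\varepsilon$ independent uniform pairs. Let $\gamma$ be the smaller of $\gamma_0$ and the largest value found. If $\gamma>0$, apply Lemmas 7.1 and 3.2.

In both cases, call the slots in the pools just used *spent*. There are at most $4M$ of them.

If $\gamma=\gamma_0$, the conclusions of Theorem 3.3 already hold, since $s^{18}\gamma_0\ge1$. The attempt returns. From now on we assume
$$0\le\gamma<s^{-12},\qquad s^{-8}\le\rho_j\le1\quad\text{for all }j.\tag{7.1}$$

### 7.3 Linearity at most sizes

**Lemma 7.2 (cf. [BLR, EKR, Hy]).** *Let $g:\mathbb R/\mathbb Z\to\mathbb R^k$ be bounded and measurable. Suppose that $\|g(x)+g(y)-g(x+y)\|\le\gamma$ except on a set of pairs of measure at most $\varepsilon$. Then $\|g(x)\|\le9\gamma$ except on a set of measure at most $2\varepsilon$.*

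*Proof.* Fix $z$ and draw $y,y'$ independently and uniformly. Both $(z+y,y')$ and $(z+y',y)$ are uniform pairs. So, with probability at least $1-2\varepsilon$, the vectors $g(z+y)-g(y)$ and $g(z+y')-g(y')$ differ by at most $2\gamma$.

Fixing a suitable $y'$ gives a vector $\bar g(z)$, bounded uniformly in $z$, with
$$\|g(z+y)-g(y)-\bar g(z)\|\le2\gamma\tag{7.2}$$
for all $y$ outside a set of measure $2\varepsilon$.

Since $6\varepsilon<1$, some $y$ satisfies (7.2) at all of $(z,y)$, $(z,z+y)$ and $(2z,y)$. Hence $\|\bar g(2z)-2\bar g(z)\|\le6\gamma$. Taking suprema gives $\sup\|\bar g\|\le6\gamma$.

For $z$ outside a set of measure $2\varepsilon$, the hypothesis holds at $(z,y)$ for at least half of all $y$. One such $y$ also satisfies (7.2). Thus $\|g(z)-\bar g(z)\|\le3\gamma$. ∎

Call a size $x$ *regular for $\mathcal F$* if
$$e^{\mathcal F}(x)\le\gamma\qquad\text{and}\qquad\|b^{\mathcal F}(x)-x\,b^{\mathcal F}(1)\|\le9\gamma.$$
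Size $1$ is always regular. Call $P^{\mathcal F}_t(x)$ *ordinary* if
$$v_j(P^{\mathcal F}_t(x))\le x\,b^{\mathcal F}_j(1)+10\gamma\quad\text{for every }j.$$
At a regular size, fewer than $4M$ slots give a piece that is not ordinary.

Being ordinary is only an upper bound. Every piece might be unusually poor for some agent, and the construction below must allow for this.

**Lemma 7.3.** *With probability at least $0.999$, either $\gamma=\gamma_0$ or both of the following hold.*

1. *In each family, the irregular sizes have measure at most $3\varepsilon$.*
2. *For every $j$,*
$$|b^B_j(1)-L\rho_j|\le19L\gamma.\tag{7.3}$$

*Proof.* Except with probability $(1-\varepsilon)^{7/\varepsilon}<0.001$, the largest sampled value reaches the upper $\varepsilon$-quantile of $\Gamma$. If $\gamma<\gamma_0$, we then have $\Gamma\le\gamma$ outside a set of pairs of measure $\varepsilon$.

For $g(x)=b^{\mathcal F}(x)-x\,b^{\mathcal F}(1)$ on $[0,1)$, the additivity tests are exactly the hypothesis of Lemma 7.2. That lemma and the excess test give (1).

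Since $7\varepsilon+1/L<1$, some $x\le1-1/L$ passes the last test and has both $x$ and $x+1/L$ regular for $B$. Combining these three inequalities gives $\|b^S(1)-b^B(1)/L\|\le19\gamma$. ∎

## 8 Absorbing the remaining cake

We now finish the attempt. It checks (7.3), and checks the regularity of each size named below. It rejects if a check fails. Put
$$d=20s^8\gamma\le20s^{-4}.$$
By (7.1) and (7.3), $b_j^{\mathcal F}(1)\ge s^{-8}$ in every family. Therefore
$$d\,b_j^{\mathcal F}(1)\ge20\gamma.\tag{8.1}$$

### 8.1 Trims that discard little

We choose pools of $m'\in\{M,4M\}$ slots from a set of at least $L/4$ eligible slots. We require that, for each agent, fewer than $m'/4$ of the chosen pieces are low. Call such a pool *balanced*.

For each agent, at most a fraction $2^{-8}$ of the eligible pieces are low. A random pool therefore fails for her with probability at most $2^{m'}2^{-8m'/4}\le4^{-k}$. So a balanced pool is found in $O(1)$ tries in expectation, with no further queries.

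**Lemma 8.1.** *Let $\mathcal F\in\{B,S\}$, and let $x$ be regular for $\mathcal F$. Trim a pool of pieces $P^{\mathcal F}_t(x)$ whose shorter prefixes $P^{\mathcal F}_t(x-d)$ are ordinary. Suppose that, for each agent, fewer than half of the pool's pieces are low. Then*
$$u_j\ge x\,b^{\mathcal F}_j(1)-9\gamma\quad\text{for every }j,$$
*and each assigned prefix can be extended to contain $P^{\mathcal F}_t(x-d)$.*

*Proof.* Some unenvied piece is not low for $j$, so $u_j\ge b^{\mathcal F}_j(x)$. Regularity gives the first claim. By (8.1),
$$v_j(P^{\mathcal F}_t(x-d))\le(x-d)\,b^{\mathcal F}_j(1)+10\gamma\le u_j.$$
Now apply (T2). ∎

Whenever we use this lemma, we make the extension. The parts cut off the assigned pieces are the *trimmings*. They are set aside and are not offered to later trims in this attempt.

### 8.2 The construction

We gather the leftover cake into two *lumps*. The first contains everything whose values we cannot predict. The second consists entirely of ordinary pieces and has an exactly known value to $h$.

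**Step 1: two nested trims.** Draw $x_0$ uniformly from $[1/2,1]$, and put $\ell=x_0L$. Check that $x_0$ and $x_0-d$ are regular for $B$.

A big slot is eligible if it is unspent and its prefix of size $x_0-d$ is ordinary. Choose a balanced pool of $4M$ pieces $P^B_t(x_0)$, and trim it with four copies of each agent. This is the *outer trim*. Agent $h$ has level $\ell\sigma$ in it. She gives up two of her four prefixes.

Take $2M$ unenvied pieces of the outer trim, and trim them with two copies of each agent. This is the *inner trim*. Fewer than $M$ of its pieces are low for any agent, so Lemma 8.1 applies. From now on $u$ denotes the levels of the inner trim. By (T1) and (7.3),
$$u_h=\ell\sigma,\qquad u_j\ge\ell\rho_j-(19L+9)\gamma\ge\ell\rho_j-s\gamma\ge s^{-8}.\tag{8.2}$$

**Step 2: clearing the other cake.** Let $n_0$ be an integer nearest to $2\ell+k$, so that $n_0\le3L$. *Retain* $n_0$ small slots that are unspent and ordinary at size $1$.

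Apply $\operatorname{Shrink}(s^9)$ to all unallocated cake except the retained slots and the inner trimmings. This cake includes the two prefixes given up by $h$. Call what remains $J$, so that $v_j(J)\le s^{-9}$ for all $j$. Define
$$p=\min_j\frac{u_j-v_j(J)}{\rho_j},$$
and let agent $i$ attain the minimum. Taking $j=h$ gives $p\le\ell$. By (7.1) and (8.2), $p\ge\ell-0.01$. Hence $|p+d-\ell|\le0.1$.

**Step 3: the first lump.** Write $p+d=q+\tau$, with $q$ an integer and $\tau\in[1/2,3/2)$. Draw $y_1$ uniformly from $[\tau/2-1/4,\tau/2+1/4]$, and put $y_2=\tau-y_1$. For $r=1,2$, check that $y_r$ is regular for $S$ and that $1-y_r$ is regular for $S'$.

Let $C_1$ consist of $J$ and the following pieces from distinct retained slots:

- $q$ whole slots that are not low for $i$;
- for $r=1,2$, an ordinary prefix of size $y_r$ that is not low for $i$ and whose complementary suffix is ordinary.

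These choices are possible. We have $q\le\ell$ and $n_0\ge2\ell$, while each condition excludes fewer than $4M$ slots and $\ell\ge2^{11}M$.

By regularity and (8.1),
$$v_i(C_1)\ge v_i(J)+(p+d)\rho_i-18\gamma\ge u_i.\tag{8.3}$$
The added pieces are ordinary, so every $j$ has
$$v_j(C_1)\le v_j(J)+(p+d)\rho_j+10(q+2)\gamma\le u_j+2d.\tag{8.4}$$

**Step 4: the second lump.** Put $\tau'=(n_0-\ell-p-d)/k$. Then $|\tau'-1|\le0.6/k\le0.3$. Draw $x_1$ uniformly from $[\tau'/2-1/4,\tau'/2+1/4]$, and put $x_2=\tau'-x_1$. Both lie in $[0.1,0.9]$. For $r=1,2$, check that $x_r$ and $x_r-d$ are regular for $S$ and that $1-x_r$ is regular for $S'$.

For each $r$, make a trim with one copy of each agent on a balanced pool of $M$ pieces $P^S_t(x_r)$. A slot is eligible if:

- it is retained, and belongs to no earlier pool and no choice in Step 3;
- its prefix of size $x_r-d$ and its suffix of size $1-x_r$ are ordinary.

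At least $L/2-1$ retained slots remain after Step 3, so at least $L/4$ are eligible. Apply Lemma 8.1 to both trims.

Let $C_2$ be the rest of the retained slots, excluding the trimmings. It consists of whole slots and of suffixes, at most $n_0$ pieces in all, and each is ordinary. Their sizes sum to
$$n_0-(p+d)-k(x_1+x_2)=\ell.$$
Using (8.2), we obtain
$$v_h(C_2)=\ell\sigma=u_h,\qquad v_j(C_2)\le\ell\rho_j+10n_0\gamma\le u_j+2d.\tag{8.5}$$

**Step 5: paring.** For each lump $C$, visit the agents in order. If the current lump has $v_j(C)>u_j$, agent $j$ removes a random arc worth $v_j(C)-u_j$ to her. These arcs are the *parings*.

Afterwards $v_j(C)\le u_j$ for all $j$. Equality holds for the last agent who removed an arc. If nobody removed one, equality holds for $i$ or $h$, by (8.3) or (8.5). Choose an agent with equality and call her the lump's *taker*.

**Step 6: the exchange.** Each taker receives her lump in place of one of her prefixes from the inner trim. She has two prefixes, so one agent may take both lumps. The two released prefixes are rejoined with their trimmings. The restored pieces go to $h$, in place of the prefixes that she gave up in the outer trim.

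The attempt returns if the residue is worth at most $s^{18}\gamma$ to every agent, and rejects otherwise.

### 8.3 Output guarantees and success probability

*Proof of Theorem 3.3.*

*Envy-freeness.* After the exchange, every agent $j$ holds two pieces in the inner trim, each worth exactly $u_j$ to her. Every piece held in that trim is worth at most $u_j$ to her. So this allocation is envy-free.

The two restored pieces were unenvied in the outer trim, and each is worth $\ell\sigma$ to $h$. Thus every agent again holds four pieces at her outer level, and no piece exceeds anyone's outer level. This allocation is envy-free too.

The other allocations come from Lemma 3.2, from Shrink and from the two trims of Step 4. All are envy-free and all use disjoint cake. Their sum is therefore envy-free, and it is $\kappa\gamma$-separated when $\gamma>0$.

*The checks.* Assume the conclusion of Lemma 7.3. We check twelve sizes for regularity: two in Step 1, four in Step 3 and six in Step 4. Each is a function of one fresh uniform draw. Given the history before that draw, it has density at most $2$. So some check fails with probability at most $12\cdot2\cdot3\varepsilon<0.02$.

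*The residue.* Only trimmings and parings remain unallocated.

For $x\in\{x_0,x_1,x_2\}$, the trimmings lie in the union, over all slots of the relevant family, of the segments $P_t(x)\setminus P_t(x-d)$. The number $d$ is fixed before $x$ is drawn. A fixed point therefore belongs to this union with probability at most $2d$. Since $v_j(Y)\le1/2$, the union has expected value at most $d$ to each agent. This bound does not depend on which slots the trim selects.

There are at most $2k$ parings. By (8.4) and (8.5), each is worth at most $2d$ to the agent who cuts it. By (8.2), she values the lump at least $s^{-8}$. Lemma 2.1 bounds its expected value to any agent by $2ds^8$.

Count the residue as zero on runs rejected earlier. Its expected value, summed over all agents, is then at most
$$3kd+4k^2ds^8\le140k^2s^{16}\gamma\le s^{18}\gamma/100.$$
By Markov's inequality, the final test rejects with probability at most $0.01$. When $\gamma=0$, the residue is empty almost surely. The total rejection probability is less than $0.001+0.02+0.01<1/2$.

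*Cost.* The attempt examines $O(1)$ sizes, each with $O(Nk)=O(\lambda k^2)$ queries. Paring costs $O(k^2)$. There is at most one application of Lemma 3.2 and one further small addition. There are $O(1)$ direct trims and at most one call to $\operatorname{Shrink}(s^9)$. ∎

## 9 Query cost

*Proof of Theorem 1.* Correctness and termination are given by Proposition 4.1. All local bounds hold conditionally on the preceding history, so a stage makes at most two attempts in expectation.

Lemma 3.1 bounds the shrinking rounds as follows.

| Task | Rounds |
|---|---|
| Small additions in one attempt | $O(\lambda^2\log^2s)$ |
| $\operatorname{Shrink}(s^9)$ in one attempt | $O(\lambda^2\log^2s)$ |
| $\operatorname{Shrink}(s^{18}/\kappa)$, once per stage | $O(\lambda^2\log^3s)$ |

These rounds dominate all other work. In expectation, a stage with $k$ agents therefore makes $O(\lambda^2\log^3s)$ trims and $O(\lambda^4k^2\log^4s)$ other queries. This includes recording the endpoints returned by trims. Every trim has at most $kH$ agents. After rejected work is discarded, the stage retains $O(\lambda^4k\log^4s)$ endpoints.

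There are at most $\log_2n$ stages, and their sizes decrease geometrically. Summing gives all three bounds. ∎

Corollary 2 follows by taking $\lambda=n^{o(1)}$. Taking $\lambda=2$ and the routine of Section 2.3 gives the bounds in Remark 1.1.

## 10 Further questions

The main question left open is whether loose trims can be found with $n^{2+o(1)}$ expected queries. A positive answer would match the lower bound of [FH] for the full problem. Loose trimming involves only one monotone function for each agent–piece pair, and it never has to allocate a residue.

A second question is whether randomness is needed for so few trims. We use it most essentially in Sections 7 and 8, where tests at random sizes control pieces whose sizes are chosen later.
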